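\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\DeclareMathOperator*{\argmax}{argmax}
\newcommand{\e}{\varepsilon}
\newcommand{\TV}{\mathrm{TV}}

\title{Robust Sequential Implementation versus\\ Bayes--Nash Implementation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ball, Fudenberg, and Morris (2026) show that sequential implementation of a social choice correspondence that violates Bayesian monotonicity does not survive small information perturbations. We ask whether the same is true of every correspondence that is not Bayes--Nash implementable. Under a mild conflict-of-interest condition it is, for two or more players and all finite extensive-form mechanisms with perfect recall. Robust sequential implementability is then equivalent to Bayes--Nash implementability, and finite static mechanisms suffice. Without the condition, the equivalence is false: we give a social choice function that a two-stage mechanism implements robustly but that no static mechanism implements. If perturbations need not have a common prior, robust sequential implementability coincides with finite Bayes--Nash implementability in every environment.
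\end{abstract}

\section{Introduction}

A designer who wants every equilibrium to deliver an acceptable decision can do more with dynamic mechanisms and sequential equilibrium than with static mechanisms and Bayes--Nash equilibrium (BNE). \citet{BFM}, henceforth BFM, show that much of this gain disappears when players observe slightly noisy signals of their payoff types. Their Theorem~1 says that if a multi-stage mechanism with observed actions sequentially implements a social choice correspondence that is not Bayesian monotone, then it has unacceptable sequential equilibria under arbitrarily small information perturbations. But Bayesian monotonicity is only a necessary condition for BNE implementation, so the theorem leaves open whether \emph{all} of the gain disappears. BFM close this gap for economic environments with at least three players. We ask whether it can be closed in general.

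Our main result, Theorem~\ref{thm:main}, strengthens BFM's theorem in two ways, using the same class of perturbations. First, it covers every finite extensive-form mechanism with perfect recall. Second, it replaces ``not Bayesian monotone'' by ``not BNE implementable'' in every environment with \emph{conflict}. Under private values, conflict means that whatever the payoff types of two players, it is possible that no decision is everyone's favorite. The condition allows for two players and for non-economic environments, and every economic environment satisfies it. Under conflict the conclusion cannot be improved, because every BNE implementable correspondence is also robustly implementable.

The idea of the proof is to turn a robust dynamic mechanism into a static one. Call a plan of action \emph{supported} if some type plays it in a sequential equilibrium under some information structure, however far from the baseline. We show that small perturbations revive every BNE that uses only supported plans. We then build a static mechanism in which each player either submits a supported plan or raises an objection. Conflict ensures that at most one player objects in equilibrium, and we show that this player's objections can be replaced by supported plans. Every equilibrium outcome of the static mechanism is therefore revived by small perturbations of the dynamic one, so it must be acceptable.

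The conflict condition cannot simply be dropped. Theorem~\ref{thm:counter} gives a social choice function that is not BNE implementable but that a two-stage mechanism implements robustly to \emph{all} small information perturbations. So some of the additional power of sequential implementation is not fragile. What remains depends on the common prior: Theorem~\ref{thm:hetero} shows that robustness to perturbations with heterogeneous priors is equivalent, in every environment, to BNE implementability by a finite mechanism.

Section~\ref{sec:lit} reviews earlier work, and Section~\ref{sec:example} gives an example that falls outside BFM's results. Sections~\ref{sec:setting} and~\ref{sec:perturb} set up the model. Section~\ref{sec:main} states the main result, Section~\ref{sec:without} treats environments without conflict, and Section~\ref{sec:discussion} lists open questions. Proofs are in Appendix~\ref{sec:proofs}.

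\subsection{Related literature}\label{sec:lit}

Under complete information, \citet{MR} show that dynamic mechanisms escape the monotonicity condition of \citet{Maskin}. \citet{AFHKT} show that this escape is not robust to perturbations in the spirit of \citet{FKL}, and \citet{CE} prove a parallel result for undominated Nash equilibrium. Under incomplete information, \citet{Jackson} shows that Bayesian monotonicity is necessary for BNE implementation, and \citet{Brusco}, \citet{BS}, and \citet{Baliga} show that dynamic mechanisms can do without it. Positive robustness results for restricted classes of perturbations appear in \citet{CHKSW}, \citet{EN}, and BFM. Our Theorem~\ref{thm:counter} needs no such restriction.

BFM is the closest paper, and our key lemma develops their construction. From them we take the idea of pooling each baseline type with a type from a rare event in which a sequential equilibrium is played, and of letting the types that reveal this event tremble much more than the others. We add three things: the rare event may carry an equilibrium of any information structure, the trembles are corrected so that actions need not be observed, and some baseline types may be left out of the pooling.

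Objections are the usual whistle-blowing device of \citet{Maskin} and \citet{Jackson}. In place of an integer game we use a random table, by the argument that \citet{Erdos} used for tournaments. A by-product is that, under conflict, finite mechanisms suffice for BNE implementation; \citet{DS} show that in general they do not. The proof of Theorem~\ref{thm:counter} adds up incentive constraints across players, as in \citet{NM}.

\section{Motivating example}\label{sec:example}

Player 1 has two equally likely payoff types, $1$ and $2$. Player 2 has a single payoff type. Values are private:
\[
\begin{array}{c|ccccc}
 & a & b & d & w & z\\ \hline
u_1(\cdot,1) & 3 & 1 & 2 & 4 & 0\\
u_1(\cdot,2) & 3 & 3 & 0 & 4 & 1\\
u_2 & 1 & 1 & 0 & 2 & 3
\end{array}
\]
The goal is the social choice function with $f(1)=a$ and $f(2)=b$.

\paragraph{Sequential implementation}
Let player 1 either take $b$ or pass. After a pass, player 2 either takes $a$ or challenges. After a challenge, player 1 chooses between $d$ and $z$. At the last stage, type 1 chooses $d$ and type 2 chooses $z$, so type 1 passes. If type 2 also passed, player 2 would challenge, and type 2 would prefer to have taken $b$. Hence type 2 takes $b$ and player 2 takes $a$. This is a sequential equilibrium, so the mechanism implements $f$.

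\paragraph{Bayesian monotonicity}
Any deception in which type 1 mimics type 2 is exposed by type 1, who asks for $a$. The only other deception that changes the outcome has both types act as type 1. Player 2 exposes it by asking for $w$ after a report of $1$ and $d$ after a report of $2$. This is worth $2$ to her under the deception and only $1$ under truthful reporting. So $f$ is Bayesian monotone.

\paragraph{BNE implementation}
Suppose that a static mechanism implements $f$, and let $m_1$ be type 1's message in some equilibrium. Type 2 is also willing to send $m_1$, so player 2 must have a message that yields $w$ or $z$ against $m_1$. No message yields $z$, since it would give her at least $3/2$ in the original equilibrium. Hence she has a best response to $m_1$ that yields $w$. But $w$ is the favorite of both types of player 1, so this response and $m_1$ form an unwanted BNE. Thus $f$ is not BNE implementable.

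BFM's results are silent here, because $f$ is Bayesian monotone and there are two players. The players have different favorites, so Theorem~\ref{thm:main} applies: \emph{every} finite mechanism that sequentially implements $f$ is fragile.

\section{Implementation setting}\label{sec:setting}

\paragraph{Environment}
There are $n\ge2$ players, a finite set $\Theta=\prod_i\Theta_i$ of payoff-type profiles with a full-support prior $\pi$, a finite set $A$ of decisions, and utilities $u_i\colon A\times\Theta\to\mathbb R$. A social choice function (SCF) maps $\Theta$ to $A$. A social choice correspondence (SCC) $F$ assigns a nonempty set $F(\theta)\subseteq A$ to each $\theta$. We write $\succsim_{\theta_i}$ for the interim expected-utility ranking of SCFs by payoff type $\theta_i$.

\paragraph{BNE implementation}
A \emph{static mechanism} $(M,g)$ has message sets $M_i$, possibly infinite, and an outcome function $g\colon M\to A$. It \emph{BNE implements} $F$ if the SCFs induced by its pure BNE are exactly the selections from $F$. A \emph{deception} is a profile $\alpha$ of maps $\alpha_i\colon\Theta_i\to\Theta_i$. The SCC $F$ is \emph{Bayesian monotone} if, whenever $f$ is a selection and $f\circ\alpha$ is not, there are $i$, $\bar\theta_i$, and an SCF $f'$ such that
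\[
f'\circ\alpha\succ_{\bar\theta_i}f\circ\alpha
\qquad\text{and}\qquad
f\succsim_{\theta_i}f'(\alpha_i(\bar\theta_i),\cdot)\quad\text{for all }\theta_i .
\]

\paragraph{Sequential implementation}
A \emph{mechanism} $\Gamma$ is a finite game tree with perfect recall and no chance moves, with a decision at each terminal node. Representing simultaneous moves by information sets, this class includes finite static mechanisms and BFM's multi-stage mechanisms. A \emph{plan} for player $i$ specifies an action at each of her information sets. Let $M_i$ be her set of plans, and let $g(m)$ be the decision induced by $m\in M$.

A \emph{model} $(X,\rho)$ consists of a finite set $X=\prod_iX_i$ of type profiles and a prior $\rho\in\Delta(\Theta\times X)$ under which each type has positive probability. Nature draws $(\theta,x)$, each player $i$ observes $x_i$, and then $\Gamma$ is played. In the \emph{baseline} model, $\theta$ has distribution $\pi$ and $x=\theta$. Sequential equilibrium is defined as in \citet{KW}. As in BFM, equilibria are pure, unless we call them behavioral. The mechanism \emph{sequentially implements} $F$ if the SCFs induced by its sequential equilibria in the baseline model are exactly the selections from $F$.

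\section{Information perturbations}\label{sec:perturb}

We use BFM's perturbations. An \emph{information structure} $(T,t^*,\hat\pi)$ is a model $(T,\hat\pi)$ together with injections $t_i^*\colon\Theta_i\to T_i$. Let $\pi\otimes t^*$ be the distribution of $(\theta,t^*(\theta))$ under $\pi$. A family $(T,t^*,\pi^\e)_{\e\in(0,1)}$ \emph{converges to} $\pi$ if every $\pi^\e$ has marginal $\pi$ on $\Theta$ and $\|\pi^\e-\pi\otimes t^*\|_{\TV}\to0$ as $\e\to0$.

\begin{defn}[Robustness and fragility]\label{def:robust}
Let $\Gamma$ sequentially implement $F$.
\begin{enumerate}
\item $\Gamma$ is \emph{robust} if there is $\bar\eta>0$ such that, in every information structure with $\|\hat\pi-\pi\otimes t^*\|_{\TV}<\bar\eta$, every sequential equilibrium $\sigma$ satisfies $g(\sigma(t^*(\theta)))\in F(\theta)$ for all $\theta$.
\item $\Gamma$ is \emph{fragile} if there are a family converging to $\pi$, associated sequential equilibria $\sigma^\e$, and a profile $\theta$ such that $g(\sigma^\e(t^*(\theta)))\notin F(\theta)$ for all $\e$.
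\end{enumerate}
\end{defn}

Fragility is the conclusion of BFM's Theorem~1. No mechanism is both robust and fragile. The next result shows that each is one or the other. Say that a plan in $\Gamma$ is \emph{supported} if some type plays it in some sequential equilibrium of some model.

\begin{prop}[Dichotomy]\label{prop:dichotomy}
Let $\Gamma$ sequentially implement $F$. If every baseline BNE that uses only supported plans induces a selection from $F$, then $\Gamma$ is robust. Otherwise, $\Gamma$ is fragile.
\end{prop}

\section{Fragility beyond Bayesian monotonicity}\label{sec:main}

A \emph{block} is a nonempty product set $E=\prod_lE_l\subseteq\Theta$. A block is \emph{unanimous} if there is a decision $a$ such that
\begin{equation}\label{eq:unanimous}
a\in\argmax_{a'\in A}\sum_{\theta_{-l}\in E_{-l}}\pi(\theta)\,u_l(a',\theta)
\qquad\text{for every player $l$ and every }\theta_l\in E_l .
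\end{equation}

\begin{defn}[Conflict]
The environment has \emph{conflict} if, for all distinct players $i,j$ and all nonempty $B_i\subseteq\Theta_i$ and $B_j\subseteq\Theta_j$, some profile $\theta$ with $\theta_i\in B_i$ and $\theta_j\in B_j$ lies in no unanimous block $E$ with $E_i=B_i$ and $E_j=B_j$.
\end{defn}

It suffices that no block be unanimous. Under private values, conflict holds if and only if every pair $(\theta_i,\theta_j)$ extends to a profile at which the players have no common favorite. For example, it holds in voting problems with $n\ge3$ and strict preferences, provided that each player has two payoff types with different favorites.

\begin{thm}[Necessity of BNE implementability]\label{thm:main}
Let $F$ be an SCC.
\begin{enumerate}
\item[(i)] In every environment, if $F$ is not Bayesian monotone, then every mechanism that sequentially implements $F$ is fragile.
\item[(ii)] If the environment has conflict, then the following are equivalent:
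\begin{enumerate}
\item[(a)] $F$ is sequentially implemented by a robust mechanism;
\item[(b)] $F$ is BNE implementable;
\item[(c)] $F$ is BNE implemented by a finite static mechanism.
\end{enumerate}
In particular, if $F$ is not BNE implementable, then every mechanism that sequentially implements $F$ is fragile.
\end{enumerate}
\end{thm}

\begin{rem}[Comparison with BFM]
Part (i) is BFM's Theorem~1 without the assumption of observed actions. Part (ii) contains their corollary for economic environments. Indeed, in an economic environment, for every SCF $f$ and profile $\theta$, some player $i$ has a decision that type $\theta_i$ strictly prefers to substitute for $f$ on any set containing $\theta$. Taking $f$ constant shows that no block is unanimous.
\end{rem}

The main step is to show that (a) implies (c). It is tempting to delete all unsupported plans from $\Gamma$ and use the resulting normal form. This can fail, because a best response to supported plans need not be supported, so the deletion can create equilibria. We therefore keep the other plans available as objections. A lone objection is played as an ordinary plan. Against someone else's objection, a player can obtain any decision she likes, without affecting what happens when no one else objects. If two players objected in equilibrium, everyone would have to be satiated, which conflict rules out. If only one player objects, her opponents are deterred from deviating no matter what she does off the path. We can then choose her off-path behavior by a fixed-point argument, so that her plan becomes supported, and apply Proposition~\ref{prop:dichotomy}.

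\section{Environments without conflict}\label{sec:without}

\subsection{A robust gain from sequential implementation}

\begin{thm}[Counterexample]\label{thm:counter}
For every $n\ge2$, there are an environment and an SCF $f$ such that $f$ is sequentially implemented by a robust two-stage mechanism with observed actions, but no static mechanism, finite or infinite, BNE implements $f$.
\end{thm}

The example has four payoff-type profiles and six decisions. In its second stage, player 2 may try to guess a bit chosen by player 1. The option to guess destroys an unwanted equilibrium, because in a pure strategy profile she can guess correctly. But under a common prior, player 1 can always do well enough at evading the guess that no type of player 2 plans to make it. So guessing is useful as a deviation and is never supported. A static mechanism has to offer a message that does the same job, and any such message creates an unwanted equilibrium of its own.

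The example relies on some, but not all, decisions being candidates for unanimous agreement. If all of them are, sequential rationality has no robust effect on any mechanism. The hypothesis below plays a role like that of richness in \citet{WY}.

\begin{prop}[Rich environments]\label{prop:rich}
Suppose that for each $a\in A$ there is $\mu_a\in\Delta(\Theta)$ under which $a$ maximizes every player's expected utility. Then a mechanism that sequentially implements $F$ is robust if its normal form BNE implements $F$, and is fragile otherwise.
\end{prop}

\subsection{Heterogeneous priors}

Now let each player $i$ have her own prior $\hat\pi_i\in\Delta(\Theta\times T)$, giving positive probability to each of her types. In a sequential equilibrium, all beliefs come from one sequence of trembles, with each player applying Bayes' rule to her own prior. A mechanism that sequentially implements $F$ is \emph{strongly robust} if the first part of Definition~\ref{def:robust} holds whenever $\|\hat\pi_i-\pi\otimes t^*\|_{\TV}<\bar\eta$ for all $i$.

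\begin{thm}[Equivalence without a common prior]\label{thm:hetero}
In every environment, $F$ is sequentially implemented by a strongly robust mechanism if and only if it is BNE implemented by a finite static mechanism.
\end{thm}

\section{Discussion}\label{sec:discussion}

Under conflict, a designer who asks for robustness to small information perturbations gains nothing from dynamic mechanisms. In general she can gain, but only by relying on the common prior.

We do not characterize robust implementability in every environment. In particular, our counterexample uses interdependent values and payoff ties, and we do not know whether there is one with private values or with generic payoffs. We also treat only finite dynamic mechanisms, whereas BFM extend their theorem to certain mechanisms with countably many moves. Finally, the static mechanism in Theorem~\ref{thm:main} controls only pure equilibria, and a version for mixed equilibria would need a different construction.

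\appendix
\section{Proofs}\label{sec:proofs}

\subsection{Two lemmas on sequential equilibrium}

Fix $\Gamma$. A plan \emph{allows} a node $v$ if it prescribes all of its owner's moves on the path to $v$. By perfect recall, it allows either all or none of the nodes in any one of its owner's information sets. Given a behavioral profile, let $L_j(x_j,v)$ be the probability that type $x_j$ makes all of player $j$'s moves on the path to $v$. If the profile is totally mixed, then the belief of type $x_i$ at information set $I$ gives each point $(\theta,x_{-i},v)$ with $v\in I$ a probability proportional to its \emph{weight},
\[
\rho(\theta,x)\prod_{j\ne i}L_j(x_j,v).
\]
We use three standard facts about finite games with perfect recall. Mixed and behavioral strategies are equivalent (Kuhn's theorem). A behavioral sequential equilibrium exists \citep{KW}. A consistent assessment is sequentially optimal if no one gains by changing her action at a single information set \citep{HJS}.

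\begin{lem}[Purification]\label{lem:purify}
Let $\beta$ be a behavioral sequential equilibrium of $(X,\rho)$. There is a model with the same marginal on $\Theta$ and a pure sequential equilibrium with the following property: for each $x_i$, every plan that uses only actions in the support of $\beta_i(x_i)$ is played by some type.
\end{lem}

\begin{proof}
After drawing $(\theta,x)$, draw plans $m_i$ with $m_i(I)\sim\beta_i(x_i,I)$, independently across players and information sets. Player $i$ observes $(x_i,m_i)$ and plays $m_i$. Write the trembles that support $\beta$ as $\beta^k=(1-\zeta_k)\beta+\zeta_k\xi^k$, where $0<\zeta_k\to0$ and $\xi^k$ is totally mixed. Let type $(x_i,m_i)$ play $(1-\zeta_k)\delta_{m_i(I)}+\zeta_k\xi_i^k(x_i,I)$ at $I$, and pass to a subsequence along which beliefs converge.

No information set is met twice along a path. Hence, averaging over $m_j$, the likelihood of each node $v$ is the same as under $\beta^k$. Moreover, conditional on reaching $v$, the coordinates of $m_j$ that have not yet been used are independent and distributed according to $\beta_j(x_j)$. So at each information set, type $(x_i,m_i)$ faces the same decision problem as type $x_i$ does under $\beta$. The plan $m_i$ always selects an action in the support of a sequentially optimal strategy, so by backward induction it is sequentially optimal.
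\end{proof}

\paragraph{The anchor model}
Take two models with sequential equilibria, make their type sets disjoint, and mix their priors with positive weights. The two equilibria together form an equilibrium of the new model. There are finitely many plans, so there is one model with one sequential equilibrium in which every supported plan is played. Let $\mu$ be its marginal on $\Theta$. Since $\pi$ has full support, $\pi=\lambda\mu+(1-\lambda)\mu'$ for some $\lambda\in(0,1)$ and $\mu'\in\Delta(\Theta)$. By existence and Lemma~\ref{lem:purify}, some model with marginal $\mu'$ has a pure sequential equilibrium. Mixing once more gives a model $(\hat X,\hat\rho)$ with marginal $\pi$ and a sequential equilibrium $\hat s$ in which every supported plan is played. Fix trembles $\hat\beta^k$ that support $\hat s$, with likelihoods $\hat L_j^k$.

\paragraph{Extending a BNE}
Let $s$ be a pure strategy profile in a model $(X,\rho)$. Label each type either \emph{anchored} or \emph{free}, where anchored types must play supported plans under $s$. An information set $I$ of player $i$ is \emph{fixed} for type $x_i$ in either of two cases:
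\begin{itemize}
\item $x_i$ is anchored and $s_i(x_i)$ allows $I$;
\item $x_i$ is free and, conditional on $x_i$, the path of $s$ meets $I$ with positive probability.
\end{itemize}
Her other information sets are \emph{open} for $x_i$. A \emph{completion} of $s$ is a pure profile that agrees with $s$ at all fixed sets. Every completion generates the same paths as $s$, and gives each anchored type a plan that allows the same nodes as its plan under $s$.

\begin{lem}[Extension]\label{lem:extend}
Suppose that every completion of $s$ is a BNE of $(X,\rho)$. Then there are finite sets $T_i\supseteq X_i$ and a distribution $\rho'\in\Delta(\Theta\times T)$ with marginal $\pi$ on $\Theta$ such that, for every $\e\in(0,1)$, the model $(T,(1-\e)\rho+\e\rho')$ has a behavioral sequential equilibrium that agrees with $s$ at all fixed sets. If every type is anchored, the equilibrium can be taken to be pure.
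\end{lem}

Combined with Lemma~\ref{lem:purify}, this shows that \emph{some completion of $s$ uses only supported plans}.

\begin{proof}
\emph{Step 1: The model.} Let $T_i$ be the disjoint union of $X_i$ and $\hat X_i$, and call the types in $\hat X_i$ \emph{revealing}. For each anchored $x_i$, choose $\phi_i(x_i)\in\hat X_i$ with $\hat s_i(\phi_i(x_i))=s_i(x_i)$. Let $\phi_i$ be the identity on $\hat X_i$, and let $\kappa_i(\cdot\mid\hat x_i)$ be uniform on $\phi_i^{-1}(\hat x_i)$. To generate $\rho'$, draw $(\theta,\hat x)$ from $\hat\rho$, and then draw each $t_i$ independently from $\kappa_i(\cdot\mid\hat x_i)$. Fix $\e$. Think of the prior as choosing the \emph{foreground} $\rho$ with probability $1-\e$ and the \emph{background} $\rho'$ otherwise, and split weights accordingly. Free types occur only in the foreground, and revealing types only in the background.

\emph{Step 2: The trembles.} Consider a revealing type $\hat x_j$, and let $q=\kappa_j(\hat x_j\mid\hat x_j)>0$. Let $\tau^k\in\Delta(M_j)$ draw actions independently according to $\hat\beta_j^k(\hat x_j)$. It has full support and converges to the point mass $\delta$ on $\hat s_j(\hat x_j)$. For large $k$, therefore,
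\[
\tilde\tau^k=q^{-1}\bigl(\tau^k-(1-q)\delta\bigr)
\]
is a full-support mixed strategy. Let type $\hat x_j$ play the equivalent behavioral strategy. This converges to $\hat s_j(\hat x_j)$ at each information set allowed by that plan, because $\tilde\tau^k\to\delta$. It also does so at the other information sets, because there it coincides with $\hat\beta_j^k(\hat x_j)$. By construction,
\begin{equation}\label{eq:compensate}
q\,L_j^k(\hat x_j,v)+(1-q)\,\mathbf 1[\hat s_j(\hat x_j)\text{ allows }v]=\hat L_j^k(\hat x_j,v).
\end{equation}
Next, let
\[
\lambda_k=\min_{\hat x,v}\prod_j\hat L_j^k(\hat x_j,v)>0,\qquad \eta_k=\lambda_k/k .
\]
At its fixed sets, each type in $X_j$ plays each action not prescribed by $s$ with probability $\eta_k$. For now, let behavior at open sets be any totally mixed sequence. Pass to a subsequence along which strategies and beliefs converge, and call the limit profile $\beta$. Steps 3 and 4 show that $\beta$ is sequentially optimal everywhere except possibly at open sets.

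\emph{Step 3: The background.} If $t_j$ is anchored, then
\[
L_j^k(t_j,v)=\mathbf 1[s_j(t_j)\text{ allows }v]+O(\eta_k),
\]
because the first departure from the plan occurs at a fixed set. Together with \eqref{eq:compensate}, this gives
\[
\sum_{t_j}\kappa_j(t_j\mid\hat x_j)L_j^k(t_j,v)=\hat L_j^k(\hat x_j,v)+O(\eta_k)=(1+o(1))\,\hat L_j^k(\hat x_j,v).
\]
Fix a revealing or anchored type $t_i$ and any information set $I$ of player $i$, and let $\hat x_i=\phi_i(t_i)$. Summing over $t_{-i}$, the background weight of $(\theta,\hat x_{-i},v)$ is
\[
(1+o(1))\;\e\,\kappa_i(t_i\mid\hat x_i)\;\hat\rho(\theta,\hat x)\prod_{j\ne i}\hat L_j^k(\hat x_j,v).
\]
This has two consequences. First, the total background weight at $I$ is at least a positive constant times $\lambda_k$, so points of weight $O(\eta_k)$ are negligible. In particular, the limit belief is concentrated on nodes allowed by the plans of all anchored opponents. From such a node these opponents follow their plans, whatever player $i$ does. Second, conditional on the background, the belief about $(\theta,\hat x_{-i},v)$ converges to the belief of type $\hat x_i$ in the anchor equilibrium.

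Conditional on the background, type $t_i$ thus faces the same continuation problem as $\hat x_i$ does in the anchor equilibrium, and $\hat s_i(\hat x_i)$ solves it. Hence revealing types are sequentially optimal. An anchored type at a fixed set continues according to $\hat s_i(\hat x_i)$, so it is optimizing conditional on the background.

\emph{Step 4: The foreground.} Let $I$ be fixed for $x_i\in X_i$, and consider a foreground point $(\theta,x_{-i},v)$ with $v\in I$ and $\rho(\theta,x)>0$. If $v$ is on the path of $s(x)$, its weight converges to $(1-\e)\rho(\theta,x)$. If not, the first departure from that path occurs at a fixed set of the type that moves there. The mover is not $i$, since $s_i(x_i)$ allows $I$. So the weight is $O(\eta_k)$. Such weights are negligible: for anchored $x_i$ by Step 3, and for free $x_i$ because the path of $s$ meets $I$ with positive probability.

Therefore, if the limit belief gives the foreground positive probability, then conditional on the foreground it is the Bayesian posterior in $(X,\rho)$ given that play reaches $I$. The restriction of $\beta$ to $X$ is an independent mixture of completions. These are all BNE and all generate the same paths, so the restriction is a behavioral BNE of $(X,\rho)$. It is therefore optimal at $I$ given this posterior. Since $\beta_i(x_i)$ is optimal conditional on each part that has positive probability, it is optimal at $I$.

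\emph{Step 5: Open sets.} For each large $k$, consider the game with one agent for each type and each of its open sets. An agent chooses a distribution that gives every action probability at least $\eta_k$, and receives its player's ex-ante payoff. All other behavior is as in Step 2. Use a Nash equilibrium of this game as the behavior at open sets. Every information set is reached, so any action with probability above $\eta_k$ is conditionally optimal. In the limit, no type gains from a one-shot deviation at an open set. By Steps 3 and 4 and the one-shot deviation principle, $\beta$ is a sequential equilibrium.

If every type is anchored, we proceed differently. Step 3 now applies to every type at every information set. The weights that are not negligible do not depend on behavior at open sets, so neither do the limit beliefs. Moreover, no type expects an opponent ever to reach an open set. Each type therefore faces a one-person decision problem that does not depend on the others' behavior at open sets. Choose pure optimal actions at its open sets by backward induction, and approximate them by any totally mixed sequence. The limit is a pure sequential equilibrium.
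\end{proof}

\subsection{Proof of Proposition~\ref{prop:dichotomy}}

Suppose that some baseline BNE $s$ uses only supported plans and has $g(s(\theta))\notin F(\theta)$ for some $\theta$. Label every type in the baseline model as anchored. Every completion is then a BNE. Apply Lemma~\ref{lem:extend}, let $t_i^*$ be the inclusion of $\Theta_i$ in $T_i$, and let $\pi^\e=(1-\e)(\pi\otimes t^*)+\e\rho'$. This family converges to $\pi$, and for each $\e$ it has a pure sequential equilibrium with $g(\sigma^\e(t^*(\theta)))=g(s(\theta))$. So $\Gamma$ is fragile.

Now suppose that there is no such BNE. There are finitely many baseline strategy profiles and deviations. Hence there is $\delta>0$ such that any profitable deviation by a single payoff type has ex-ante gain at least $\delta$. Let $\bar u>0$ bound all utility differences, and let $\bar\eta=\delta/(2\bar u)$. Take a sequential equilibrium $\sigma$ of an information structure within distance less than $\bar\eta$ of $\pi\otimes t^*$. If some $\theta_i$ had a profitable deviation from $\sigma\circ t^*$ in the baseline model, then the same deviation by $t_i^*(\theta_i)$ would have ex-ante gain at least $\delta-2\bar u\|\hat\pi-\pi\otimes t^*\|_{\TV}>0$ under $\hat\pi$. So $\sigma\circ t^*$ is a baseline BNE. Its plans are supported by definition, so it induces a selection from $F$. Thus $\Gamma$ is robust.\qed

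\subsection{Proof of Theorem~\ref{thm:main}}

\paragraph{Part (i)}
This step follows \citet{Jackson} and BFM. Let $f$ and $\alpha$ witness the failure of Bayesian monotonicity, and let $\sigma$ be a baseline sequential equilibrium that induces $f$. For any plan $m_i$, the SCF $f'(\theta)=g(m_i,\sigma_{-i}(\theta_{-i}))$ does not depend on $\theta_i$, and $f\succsim_{\theta_i}f'$ for all $\theta_i$. Hence $f\circ\alpha\succsim_{\bar\theta_i}f'\circ\alpha$ for all $\bar\theta_i$. So $\sigma\circ\alpha$ is a BNE. It uses supported plans and induces $f\circ\alpha$, which is not a selection. Apply Proposition~\ref{prop:dichotomy}.

\paragraph{Constructing the static mechanism}
For part (ii), let $(M,g)$ be any static mechanism, and let $R_i\subseteq M_i$ be finite and nonempty.

\begin{lem}[Objections]\label{lem:static}
There are a finite static mechanism $(N,h)$, in which $N_i$ is the disjoint union of $R_i$ and a set of \emph{objections}, and maps $p_i\colon N_i\to M_i$, equal to the identity on $R_i$, with two properties.
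\begin{enumerate}
\item[(P1)] If at most one player objects in $\nu\in N$, then $h(\nu)=g(p(\nu))$.
\item[(P2)] For every $i$, every $m_i\in M_i$, every $D\subseteq N_{-i}\setminus R_{-i}$ with $|D|\le|\Theta|$, and every $\psi\colon D\to A$, player $i$ has an objection $o$ such that $h(o,\cdot)=g(m_i,\cdot)$ on $R_{-i}$ and $h(o,\cdot)=\psi$ on $D$.
\end{enumerate}
\end{lem}

\begin{proof}
There are finitely many functions from $R_{-i}$ to $A$. Choose a finite $Y_i\subseteq M_i$ that represents all those of the form $g(m_i,\cdot)$. The objections are the pairs $(y,k)\in Y_i\times\{1,\dots,K\}$, with $p_i(y,k)=y$. Define $h$ by (P1) when at most one player objects. At all other profiles, draw $h$ independently and uniformly from $A$. For given $i$, $y$, $D$, and $\psi$, the probability that no $k$ satisfies $h((y,k),\cdot)=\psi$ on $D$ is at most $(1-|A|^{-|\Theta|})^K$. The number of tuples $(i,y,D,\psi)$ is bounded by a polynomial in $K$. So for large $K$, some realization satisfies (P2).
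\end{proof}

By (P1), every BNE of $(M,g)$ with values in $R$ is a BNE of $(N,h)$ with the same outcome. The next lemma goes in the other direction.

\begin{lem}[Equilibria with objections]\label{lem:one}
Suppose that the environment has conflict, and let $\sigma$ be a BNE of $(N,h)$.
\begin{enumerate}
\item At most one player ever objects under $\sigma$. Hence $h\circ\sigma=g\circ p\circ\sigma$.
\item Let $s_l\colon\sigma_l(\Theta_l)\to M_l$ be maps such that $g\circ s\circ\sigma=h\circ\sigma$ and $g(s_l(r),\cdot)=g(r,\cdot)$ for all $r\in R_l\cap\sigma_l(\Theta_l)$. Then $s\circ\sigma$ is a BNE of $(M,g)$.
\end{enumerate}
\end{lem}

\begin{proof}
1. Suppose that distinct players $i$ and $j$ use objections $o_i$ and $o_j$. Let $B_i=\sigma_i^{-1}(o_i)$ and $B_j=\sigma_j^{-1}(o_j)$. Take any $\theta$ with $\theta_i\in B_i$ and $\theta_j\in B_j$. Let $\nu=\sigma(\theta)$ and $E_l=\sigma_l^{-1}(\nu_l)$. For every player $l$, the profile $\nu_{-l}$ contains an objection. Apply (P2) with $m_l=p_l(\nu_l)$ and $D=\sigma_{-l}(\Theta_{-l})\setminus R_{-l}$. It shows that any payoff type in $E_l$ can change the decision against $\nu_{-l}$ at will, while keeping it unchanged against every other profile that the opponents use. So $a=h(\nu)$ satisfies \eqref{eq:unanimous}. Thus every such $\theta$ lies in a unanimous block with $E_i=B_i$ and $E_j=B_j$, contrary to conflict.

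2. Consider a deviation $m_l$ from $s\circ\sigma$. Its outcome is a function of the opponents' messages under $\sigma$, and this function equals $g(m_l,\cdot)$ when those messages lie in $R_{-l}$. The opponents use at most $|\Theta|$ other profiles. By (P2), some objection yields the same outcomes in $(N,h)$. The equilibrium outcomes also agree, so $m_l$ is not profitable.
\end{proof}

\paragraph{(a) implies (c)}
Let $\Gamma$ be robust, let $(M,g)$ be its normal form, and let $R_i$ be the set of supported plans. Each selection from $F$ is induced by a baseline sequential equilibrium. This is a BNE with values in $R$, and hence a BNE of $(N,h)$.

Conversely, let $\sigma$ be a BNE of $(N,h)$. Consider the model in which each player observes only her own message: $X_l=\sigma_l(\Theta_l)$, and $\rho$ is the distribution of $(\theta,\sigma(\theta))$. Let each type $x_l$ play $p_l(x_l)$. Label the types in $R_l$ anchored and the objections free. By the first part of Lemma~\ref{lem:one}, every completion $s$ of this profile satisfies the hypotheses of the second part. So $s\circ\sigma$ is a baseline BNE of $\Gamma$. Averaging the incentive constraints of the payoff types that send the same message shows that $s$ is a BNE of $(X,\rho)$.

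By Lemmas~\ref{lem:purify} and~\ref{lem:extend}, some completion $s$ uses only supported plans. Then $s\circ\sigma$ is a baseline BNE that uses only supported plans and induces $h\circ\sigma$. Since $\Gamma$ is not fragile, Proposition~\ref{prop:dichotomy} implies that $h\circ\sigma$ is a selection from $F$. So $(N,h)$ BNE implements $F$.

\paragraph{(b) implies (c)}
Let $(M,g)$ BNE implement $F$. Choose one BNE for each of the finitely many selections, and let $R_i$ be the set of messages that player $i$ uses in them. These remain BNE of $(N,h)$. If $\sigma$ is any BNE of $(N,h)$, then by Lemma~\ref{lem:one}, $p\circ\sigma$ is a BNE of $(M,g)$ with the same outcome. So $(N,h)$ BNE implements $F$.

\paragraph{(c) implies (a) and (b)}
Statement (b) is immediate. In a static mechanism, sequential equilibrium and BNE coincide, so Proposition~\ref{prop:dichotomy} gives (a). The last sentence of the theorem now follows from the dichotomy.\qed

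\subsection{Proof of Theorem~\ref{thm:counter}}

First let $n=2$. Player 1's payoff type $\theta$ is uniform on $\{1,2,3,4\}$, and player 2 has a single payoff type. Utilities are
\[
\begin{array}{c|rrrr}
u_1 & 1&2&3&4\\ \hline
e & 0&0&0&0\\
a_1 & 1&-1&0&-1\\
a_2 & -1&1&-1&-1\\
c & 0&0&-4&0\\
w & 0&0&0&0\\
d & -2&-2&-2&-2
\end{array}
\qquad\qquad
\begin{array}{c|rrrr}
u_2 & 1&2&3&4\\ \hline
e & 0&0&0&0\\
a_1 & 6&3&0&-12\\
a_2 & 3&6&0&-12\\
c & 4&4&3&-13\\
w & 4&4&-5&-13\\
d & 3&-12&0&-2
\end{array}
\]
Let $f(1)=a_1$ and $f(2)=f(3)=f(4)=e$. We measure player 2's payoff by its sum over $\theta$. Her sums over the relevant sets of payoff types are
\[
\begin{array}{c|rrrrrr}
 & e&a_1&a_2&c&w&d\\ \hline
\{1\} & 0&6&3&4&4&3\\
\{2\} & 0&3&6&4&4&-12\\
\{3,4\} & 0&-12&-12&-10&-18&-2\\
\{1,3\} & 0&6&3&7&-1&3\\
\{2,4\} & 0&-9&-6&-9&-9&-14\\
\{1,2,3,4\} & 0&-3&-3&-2&-10&-11
\end{array}
\]

\paragraph{No static mechanism implements $f$}
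Suppose that $(M,g)$ does. Call $g(M_1,m_2)$ the \emph{menu} of the message $m_2$. In each profile below, payoff types that obtain the same decision send the same message.

1. \emph{No menu contains all of $e$, $a_1$, and $a_2$.} Otherwise, let type 1 choose $a_1$, type 2 choose $a_2$, and types 3 and 4 choose $e$. Every type gets a favorite, and player 2 gets her best decision on each of $\{1\}$, $\{2\}$, and $\{3,4\}$. This is a BNE that does not induce $f$.

2. \emph{Every menu that contains $e$ contains $a_1$ or $a_2$.} Otherwise, $e$ is optimal in that menu for all four types. It is also player 2's best constant decision, so pooling on $e$ is a BNE.

3. \emph{Some menu contains $c$ and $e$.} Start from a BNE that induces $f$. Let type 3 send type 1's message, and let type 2 send type 4's message. All types are still best responding, so player 2 must have a profitable deviation. Her payoff is $6$. By the table, the only way to get more is to obtain $c$ on $\{1,3\}$ and $e$ on $\{2,4\}$.

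4. By claims 1 and 2, the menu in claim 3 contains exactly one of $a_1$ and $a_2$. If it contains $a_1$, let types 1 and 2 choose $a_1$ and $c$, respectively. If it contains $a_2$, let them choose $c$ and $a_2$. In both cases, let types 3 and 4 choose $e$. All types are best responding, and player 2 gets $10$. To get more, she needs $e$ on $\{3,4\}$, $a_1$ on $\{1\}$, and $a_2$ on $\{2\}$, which claim 1 rules out. So this is a BNE that does not induce $f$, a contradiction.

\paragraph{The dynamic mechanism}
In stage 1, player 1 chooses In or Out, while player 2 chooses Go or Stop. The pairs (Out, Go), (Out, Stop), and (In, Stop) end the game with decisions $e$, $d$, and $a_2$, respectively. After (In, Go), the players move simultaneously in stage 2. Player 1 names a bit. Player 2 selects $a_1$, selects $a_2$, or guesses the bit. A correct guess yields $c$ and a wrong guess yields $w$.

The following baseline profile induces $f$: only type 1 plays In, all types name bit $0$, and player 2 plays Go and selects $a_1$. Stage 2 is on the path, $a_1$ is optimal there, and the bit is irrelevant. Stop would give player 2 the payoff $3-14<6$, and each type of player 1 gets a favorite. So this is a sequential equilibrium.

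Next consider any baseline BNE in which player 2 does not plan to play Go and guess. There are three cases.
\begin{itemize}
\item She plays Stop. Then every type plays In, and she gets $-3$. Playing Go and guessing type 3's bit gives her $-2$, so this is impossible.
\item She plays Go and selects $a_2$. Then only type 2 plays In, and she gets $6$. Stop gives her $7$, so this is impossible.
\item She plays Go and selects $a_1$. Then type 1 plays In, and types 2 and 4 play Out. If type 3 played In, guessing type 3's bit would raise her payoff from $6$ to $7$. So the outcome is $f$.
\end{itemize}
It remains to show that no plan to play Go and guess is supported. It then follows that the mechanism sequentially implements $f$ and, by Proposition~\ref{prop:dichotomy}, that it is robust.

\paragraph{Guessing is not supported}
Suppose that in a sequential equilibrium of some model $(X,\rho)$, a nonempty set $C$ of types of player 2 play Go and guess. Let $D$ be the set of types of player 1 that have positive probability jointly with some type in $C$. Let $\omega^k(x_1)>0$ be the probability that $x_1$ plays In along the supporting trembles. Along a subsequence, $\omega^k/\max_D\omega^k$ converges on $D$ to a function $\omega$ with maximum $1$. Define a nonzero measure on $\Theta\times D\times C$ by
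\[
\gamma(\theta,x)=\rho(\theta,x)\,\omega(x_1).
\]
For $x\in D\times C$, let $o(x)\in\{c,w\}$ be the decision if stage 2 is reached, and let $\bar o(x)$ be the other element of $\{c,w\}$.

If $x_2\in C$ has positive mass under $\gamma$, then its stage-2 belief is $\gamma(\cdot\mid x_2)$. It does not gain by selecting $a_1$ or $a_2$. Summing over these types,
\begin{equation}\label{eq:p2}
\sum_{\theta,x}\gamma(\theta,x)\Bigl[\tfrac12u_2(a_1,\theta)+\tfrac12u_2(a_2,\theta)-u_2(o(x),\theta)\Bigr]\le0 .
\end{equation}
The stage-2 belief of $x_1\in D$ is $\rho$ conditioned on $x_1$ and on the positive-probability event that player 2 plays Go. Flipping the bit changes the decision only against types in $C$, and it is not profitable. Weighting these constraints by $\omega(x_1)$ and summing,
\begin{equation}\label{eq:p1}
\sum_{\theta,x}\gamma(\theta,x)\bigl[u_1(\bar o(x),\theta)-u_1(o(x),\theta)\bigr]\le0 .
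\end{equation}
For either value of $o(x)$, the brackets in \eqref{eq:p2} and \eqref{eq:p1} add up to $1/2$ if $\theta\in\{1,2\}$ and to $1$ if $\theta\in\{3,4\}$. This contradicts $\gamma\ne0$.

\paragraph{More players}
For $n>2$, add players with one payoff type, constant utility, and no moves in the dynamic mechanism. Their signals can be integrated out of the argument above. If a static mechanism implemented $f$, then freezing their messages at equilibrium values would give a two-player mechanism that implements $f$.\qed

\subsection{Proof of Proposition~\ref{prop:rich}}

By Proposition~\ref{prop:dichotomy}, it suffices to show that every plan $m_i$ allows the same nodes as some supported plan. Draw a terminal node $z$ uniformly from those that $m_i$ allows, and draw $\theta$ from $\mu_a$, where $a$ is the decision at $z$. Player $i$ observes nothing and plays $m_i$. Every other player observes $z$ and plays a plan that allows $z$. Label all types free.

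Every completion leads to $z$, whose decision is best for all players conditional on $z$. The outcome of any deviation depends only on $z$, so every completion is a BNE. Every information set of player $i$ that $m_i$ allows is reached with positive probability, and hence is fixed. Lemmas~\ref{lem:purify} and~\ref{lem:extend} now give the required supported plan.\qed

\subsection{Proof of Theorem~\ref{thm:hetero}}

Suppose that a finite static mechanism BNE implements $F$. In the second half of the proof of Proposition~\ref{prop:dichotomy}, player $i$'s deviations are evaluated using only her own prior. So the same argument shows that $\sigma\circ t^*$ is a baseline BNE, and the mechanism is strongly robust.

Conversely, let $\Gamma$ be strongly robust. Allow models to have one prior per player, and let $R_i^*$ be the set of plans played in sequential equilibria of such models. Taking disjoint unions gives an anchor model, with priors $\hat\rho_i$, in which all these plans are played. (We do not need to adjust its marginals.) When every type is anchored, the proof of Lemma~\ref{lem:extend} treats each player's beliefs separately. So it applies with $\hat\rho_i$ in place of $\hat\rho$ in player $i$'s calculations. As in Proposition~\ref{prop:dichotomy}, it follows that every baseline BNE of $\Gamma$ with values in $R^*$ induces a selection from $F$.

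We claim that $R_i^*$ contains a best response in $M_i$ to every belief $\mu\in\Delta(\Theta\times R_{-i}^*)$. Add to the anchor model a new type of player $i$ that has probability zero under each opponent's prior. Give it the belief $\mu$, with each plan replaced by an anchor type that plays it. The decision problems of the existing types are unchanged. Along a subsequence of the anchor trembles, the new type's beliefs converge, and backward induction gives it a sequentially optimal plan. With any trembles for this plan, we obtain a sequential equilibrium. So the plan is in $R_i^*$, and it is a best response to $\mu$.

Now restrict the normal form of $\Gamma$ to $R^*$. By the claim, every BNE of this finite static mechanism is a BNE of $\Gamma$, and so induces a selection from $F$. Every selection is induced by a baseline sequential equilibrium of $\Gamma$, which has values in $R^*$ and remains a BNE after the restriction. Hence the restricted mechanism BNE implements $F$.\qed

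\end{document}
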